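\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\cvh}{\mathrm{cvh}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\cf}{{\mathbf1}}
\newcommand{\BC}{{\mathcal B(X)}}
\newcommand{\PW}{{\mathcal{PW}(K)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
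\numberwithin{equation}{section}

\begin{document}

\title[Sharp lower bounds and asymptotics for extremal polynomials]{Sharp lower bounds and asymptotics for weighted Chebyshev and $L^p$ extremal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Alpan and Zinchenko that the weighted Chebyshev Widom factors satisfy $\liminf_n W_{\infty,n}(K,w)\ge 2S(K,w)$ for every non-polar compact set $K\subset\bb R$ and every bounded weight $w$. This is one case of a sharp lower bound for $L^p$ extremal polynomials, $0<p\le\infty$, which allows singular parts and exterior mass points and has a refinement in terms of characters. For regular $K$, we show that the refined bound gives the exact asymptotics for all $p$ and all Szeg\H{o} class weights if and only if $K$ is a Parreau--Widom set with the direct Cauchy theorem. In particular, we obtain Szeg\H{o}--Widom asymptotics for weighted Chebyshev polynomials on finite gap and homogeneous sets, and we find the limit of the Widom factors on an interval for every bounded weight.
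\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K\subset\bb R$ is a compact set of logarithmic capacity $\ca(K)>0$. We write $\mu_K$ for its equilibrium measure and $g_K$ for the Green function of $\Om=\ol{\bb C}\bs K$ with pole at infinity. A weight is a non-negative Borel function. For a bounded weight $w$ on $K$, let $t_n(K,w)$ be the infimum of $\|wP\|_K=\sup_K|wP|$ over monic polynomials $P$ of degree $n$. The \emph{Widom factors} and the \emph{Szeg\H{o} factor} are
\begin{equation}
W_{\infty,n}(K,w)=\frac{t_n(K,w)}{\ca(K)^n},\qquad
S(K,w)=\exp\biggl[\int\log w\,d\mu_K\biggr],
\end{equation}
and the weights with $S(K,w)>0$ form the \emph{Szeg\H{o} class}.

Schiefermayr \cite{Sch08} proved that $W_{\infty,n}(K,1)\ge2$. For general weights and fixed $n$, the best possible bound is $W_{\infty,n}(K,w)\ge S(K,w)$, see \cite[Theorem~13]{NSZ21}. Alpan and Zinchenko \cite[Conjecture~1.1]{AZ25} conjectured that the factor $2$ always reappears in the limit:
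\begin{equation}\label{conj}
\liminf_{n\to\infty}W_{\infty,n}(K,w)\ge2S(K,w).
\end{equation}
On finite gap sets, \eqref{conj} is due to Widom \cite{Wid69} for Riemann integrable weights with a positive lower bound. It was extended in \cite[Theorem~3.4]{AZ25} to Riemann integrable weights with finitely many zeros and to some with infinitely many. Christiansen, Simon and Zinchenko \cite{CSZ26} proved it for every $K$ when $w$ is continuous almost everywhere and dominates the modulus of a non-zero polynomial. They list the case of a general continuous weight as open. Without restrictions on $K$ and $w$, the inequality was known with $\sqrt2$ in place of $2$, see \cite{AZ25}. In Theorem~\ref{ALB}, we prove \eqref{conj} in full.

\smallskip

The same proof covers $L^p$ norms and mass points. Let $X\subset\bb R\bs K$ be a bounded, possibly empty, set with no accumulation points outside $K$, and put
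\begin{equation}
E=K\cup X,\qquad \BC=\sum_{x\in X}g_K(x).
\end{equation}
For $p=\infty$, we take a bounded weight $w$ on $E$ which is positive on $X$ and set $N_\infty(P)=\|wP\|_E$. For $0<p<\infty$, we take a finite positive Borel measure on $E$,
\begin{equation}\label{mu}
d\mu=w^p\,d\mu_K+d\mu_s,\qquad \mu_s\perp\mu_K,\qquad \mu_s(\{x\})>0\ \text{ for }x\in X,
\end{equation}
and set $N_p(P)=\|P\|_{L^p(\mu)}$. The density is denoted by $w$ in \cite{AZ25,AZ26}; we write it as $w^p$ so that all $p$ can be treated together. Define
\begin{equation}
W_{p,n}=\ca(K)^{-n}\inf\{N_p(P): P\text{ monic of degree }n\}
\end{equation}
and
\begin{equation}
c_p=\biggl(\frac1{2\pi}\int_0^{2\pi}|1+e^{i\theta}|^p\,d\theta\biggr)^{1/p},\qquad c_\infty=2.
\end{equation}
For example, $c_1=4/\pi$ and $c_2=\sqrt2$. Theorem~\ref{ALB} states that, whenever $S(K,w)>0$,
\begin{equation}\label{intro-ALB}
\liminf_{n\to\infty}W_{p,n}\ge c_p\,S(K,w)\,e^{\BC},\qquad 0<p\le\infty.
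\end{equation}
The constant $c_p$ is optimal for every $p$. The case $p=2$, $X=\emptyset$ is \cite[Theorem~4.2]{AZ25}. For regular $K$, Dukes and Zinchenko \cite{DZ26} obtained the case $p=\infty$, $w=1$, and Alpan and Zinchenko \cite{AZ26} proved \eqref{intro-ALB} for all $p$ with $1$ in place of $c_p$.

\smallskip

We next turn to exact asymptotics. A regular set $K$ is called \emph{Parreau--Widom} if the sum $\PW$ of the values of $g_K$ at its critical points is finite. For such sets, with $\BC<\infty$ and with $w$ upper semi-continuous if $p=\infty$, it is shown in \cite{AZ26} that
\begin{equation}\label{old-UB}
\limsup_{n\to\infty}W_{p,n}\le2S(K,w)\,e^{\BC+\PW}.
\end{equation}
In general the Widom factors oscillate between the bounds \eqref{intro-ALB} and \eqref{old-UB}. Widom \cite{Wid69} described such oscillations by a sequence of characters $\chi_n$ and the least norm $\nu_p(\chi)\ge1$ of a normalized $H^p$ function with character $\chi$; these are defined in Section~3. He found the asymptotics of the norms on finite gap sets for $p=2$ and, with the weights mentioned above, for $p=\infty$. The case $p=2$ was extended to homogeneous sets with mass points in \cite{PY03}. Asymptotics of the unweighted Chebyshev polynomials were established in \cite{CSZ17} for finite gap sets and in \cite{CSYZ19} for Parreau--Widom sets satisfying the direct Cauchy theorem (DCT). See \cite{ELY24} for rational functions with real poles. Widom's conjecture on the asymptotics of weighted Chebyshev polynomials is recorded as open, even for finite gap sets, in \cite[Section~3]{CSZ22}.

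Theorem~\ref{ALB} also gives, on every $K$, a refinement of \eqref{intro-ALB} involving $\nu_p$. In Theorem~\ref{SW}, we prove that the refined bound is attained on Parreau--Widom sets with DCT:
\begin{equation}\label{intro-SW}
\lim_{n\to\infty}\frac{W_{p,n}}{\nu_p(\chi_n)}=c_p\,S(K,w)\,e^{\BC},\qquad 0<p\le\infty.
\end{equation}
Here we assume only that $S(K,w)>0$, that $\BC<\infty$ and, if $p=\infty$, that $w$ is upper semi-continuous. The last assumption is a normalization, since $\|wP\|_E$ does not change when $w$ is replaced by its least upper semi-continuous majorant $\hat w$. For $1<p\le\infty$ we also obtain the asymptotics of the extremal polynomials. Theorem~\ref{converse} shows that no other regular set attains the refined bound for all $p$ and all weights.

On an interval, the formula $\lim_nW_{\infty,n}(K,w)=2S(K,w)$ goes back to Bernstein \cite{Ber31}. Its extensions in \cite{LS87} and \cite[Theorem~3.5]{AZ25} restrict the zeros of $w$. Corollary~\ref{interval} shows that the limit equals $2S(K,\hat w)$ for every bounded weight.

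\smallskip

Section~2 contains the Hardy space inequality behind the lower bounds, which are proved in Section~3. In Section~4, we derive a non-asymptotic upper bound valid on all regular sets. Section~5 combines the two and treats the converse.

\section{Lower Bounds for $H^p$ norm}

In this section, we work on the unit disk $\bb D$ and use standard facts about Hardy spaces \cite{Gar07}. Let $m$ be the normalized Lebesgue measure on $\bb T=\partial\bb D$, let $m_z$ be the harmonic measure at $z\in\bb D$, and write $\|\cdot\|_p$ for the norm or quasi-norm of $L^p(m)$. We fix an inner function $B$ with $B(0)=0$.

\begin{definition}
A sequence $\{\phi_j\}$ of functions on $\bb T$ is \emph{admissible} if $\phi_j=u_jB^{k_j}$, where the positive integers $k_j$ tend to infinity and the $u_j$ are unimodular functions converging in measure.
\end{definition}

Admissibility is preserved by taking a fixed positive integer power and by multiplying by a fixed unimodular function.

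\begin{lemma}\label{adm}
Let $\{\phi_j\}$ be admissible.
\begin{enumerate}[\quad$(a)$]
\item There are $\psi_j\in H^\infty$ with $|\psi_j(z)|\le|z|^{k_j/2}$ on $\bb D$ and $\|\phi_j-\psi_j\|_1\to0$.
\item If $\{G_j\}$ is bounded in $H^\infty$ and $h\in L^1(m)$, then $\int G_j\phi_jh\,dm\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_j$ be the Fej\'er mean of degree $\lfloor k_j/2\rfloor$ of $u=\lim u_j$, and put $\psi_j=\sigma_jB^{k_j}$. This function lies in the unit ball of $H^\infty$ and vanishes at $0$ to order at least $k_j/2$. Also $\|\phi_j-\psi_j\|_1=\|u_j-\sigma_j\|_1\to0$. This proves (a).

The functions $G_j\psi_j$ are uniformly bounded and each of their Fourier coefficients is eventually zero, so they tend to $0$ weak-$*$ in $L^\infty(m)$. Since $\phi_j-\psi_j\to0$ boundedly in measure, (b) follows.
\end{proof}

The next result is the source of the constant $c_p$. The passage from logarithmic means to $L^p$ means in its proof is borrowed from Arestov's work on polynomial inequalities \cite{Are81}.

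\begin{theorem}\label{key}
Let $0<p\le\infty$ and let $\{\phi_j\}$ be admissible. Suppose that $F_j\in H^p$,
\begin{equation}\label{sym}
F_j=\phi_j\ol{F_j}\quad\text{a.e.\ on }\bb T,
\end{equation}
and $F_j\to F$ locally uniformly in $\bb D$. Then
\begin{equation}\label{key-ineq}
c_p\|F\|_{H^p}\le\liminf_{j\to\infty}\|F_j\|_p.
\end{equation}
\end{theorem}
\begin{proof}
It suffices to treat finite $p$, since the case $p=\infty$ then follows by letting $p\to\infty$. We use two elementary facts, valid for all $a,b\in\bb C$:
\begin{equation}\label{elem}
\int\log|a+b\tau|\,dm(\tau)=\log\max\{|a|,|b|\},\qquad
\int\frac{dm(\tau)}{|a+\tau|^{1/2}}\le2.
\end{equation}
The first is Jensen's formula. In the second we may take $a$ real. Then $|a+e^{i\theta}|\ge|\sin\theta|$, and $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ gives the bound.

Fix $\la>0$ and $z\in\bb D$ with $a:=F(z)\ne0$, and take $\psi_j$ from Lemma~\ref{adm}. For $\tau\in\bb T$, \eqref{sym} gives $|F_j+\la\bar\tau\phi_j|=|F_j+\la\tau|$ on $\bb T$. Hence
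\[
|F_j+\la\bar\tau\psi_j|\le|F_j+\la\tau|+\la|\phi_j-\psi_j|.
\]
Apply the inequality $\log|G(z)|\le\int\log|G|\,dm_z$ to each of the two $H^p$ functions $F_j+\la\tau$ and $F_j+\la\bar\tau\psi_j$. Using $\log(1+t)\le\sqrt t$, we get for a.e.\ $\tau$,
\begin{multline*}
\log\max\bigl\{|F_j(z)+\la\tau|,\,|F_j(z)+\la\bar\tau\psi_j(z)|\bigr\}\\
\le\int\log|F_j+\la\tau|\,dm_z+\int\frac{|\phi_j-\psi_j|^{1/2}}{|F_j/\la+\tau|^{1/2}}\,dm_z.
\end{multline*}
As $j\to\infty$, the left-hand side tends to $\log\max\{|a+\la\tau|,|a|\}$ uniformly in $\tau$. By \eqref{elem}, the mean of the right-hand side over $\tau$ is at most
\[
\int\log\max\{|F_j|,\la\}\,dm_z+2\int|\phi_j-\psi_j|^{1/2}\,dm_z,
\]
and the last term tends to zero. Two more applications of Jensen's formula give
\begin{align*}
\int\log\max\{|a+\la\tau|,|a|\}\,dm(\tau)
&=\iint\log|a+\la\tau+a\zeta|\,dm(\zeta)\,dm(\tau)\\
&=\int\log\max\{|a(1+\zeta)|,\la\}\,dm(\zeta).
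\end{align*}
After subtracting $\log\la$, we arrive at
\begin{equation}\label{logplus}
\int\log^+\frac{|F(z)(1+\zeta)|}{\la}\,dm(\zeta)\le\liminf_{j\to\infty}\int\log^+\frac{|F_j|}{\la}\,dm_z.
\end{equation}
This also holds, trivially, when $F(z)=0$.

Since $t^p=p^2\int_0^\infty\log^+(t/\la)\,\la^{p-1}d\la$ for $t\ge0$, \eqref{logplus} and Fatou's lemma yield
\[
c_p^p\,|F(z)|^p\le\liminf_{j\to\infty}\int|F_j|^p\,dm_z,\qquad z\in\bb D.
\]
The mean of $m_z$ over a circle $|z|=r$ is $m$. So Fatou's lemma again gives $c_p^p\int|F(r\zeta)|^p\,dm(\zeta)\le\liminf_j\|F_j\|_p^p$, and we let $r\to1$.
\end{proof}

In Section~5, we will need to know how $|F_j|$ is distributed in the extreme case of the inequality for $p=\infty$.

\begin{lemma}\label{equi}
Let $\{\phi_j\}$ be admissible and let $F_j\in H^\infty$ satisfy \eqref{sym} and $\|F_j\|_\infty\le2$. Suppose that $F_j$ converges locally uniformly to an inner function $J$. Then for $0<p<\infty$ and $h\in L^1(m)$,
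\begin{equation}\label{equi-eq}
\lim_{j\to\infty}\int|F_j|^ph\,dm=c_p^p\int h\,dm.
\end{equation}
\end{lemma}
\begin{proof}
The sequence $\eta_j=\phi_j\ol J^{\,2}$ is admissible, and $|F_j|^2\eta_j^k=F_j^2\ol J^{\,2}\eta_j^{k-1}$ by \eqref{sym}. Moreover, $F_j\to J$ and $F_j^2\to J^2$ weak-$*$. Together with Lemma~\ref{adm}(b), this gives for $k\ge1$,
\[
\int\eta_j^k\,dm\to0,\qquad
\int|F_j|^2\eta_j^k\,dm\to\begin{cases}1,&k=1,\\0,&k\ge2.\end{cases}
\]
Since the Poisson kernel is positive, we have for $0<r<1$,
\[
0\le\int\bigl(4-|F_j|^2\bigr)\Bigl(1+2\Re\sum_{k\ge1}r^k\eta_j^k\Bigr)dm=4-\|F_j\|_2^2-2r+o(1).
\]
Thus $\limsup_j\|F_j\|_2^2\le2$. Put $G_j=J(1+\eta_j)=J+\phi_j\ol J$. Then $\|G_j\|_2^2\to2$ and, by \eqref{sym}, $\int F_j\ol{G_j}\,dm=2\Re\int F_j\ol J\,dm\to2$. Therefore $\|F_j-G_j\|_2\to0$, and so $|F_j|^p-|1+\eta_j|^p\to0$ boundedly in measure.

Finally, Lemma~\ref{adm}(b) shows that $\int q(\eta_j)h\,dm\to\int q\,dm\int h\,dm$ for trigonometric polynomials $q$, and hence for all $q\in C(\bb T)$. The choice $q(\zeta)=|1+\zeta|^p$ gives \eqref{equi-eq}.
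\end{proof}

\section{Asymptotic Lower Bounds for $L^p$ norm}

In this section, $K\subset\bb R$ is an arbitrary non-polar compact set. As in the proof of \cite[Theorem~4.2]{AZ25}, we lift the extremal polynomials to the disk. We first collect the facts needed for this.

Let $\x:\bb D\to\Om$ be the universal covering map with $\x(0)=\infty$ and $\lim_{z\to0}z\x(z)>0$. By uniqueness, $\x(\bar z)=\ol{\x(z)}$. The radial limits $\x^*$ exist and lie in $K$ a.e.\ on $\bb T$. By \cite[Theorem~4.1]{AZ25}, $\x^*$ pushes $m_z$ forward to the harmonic measure $\omega(\x(z),\cdot)$ of $\Om$. In particular, it pushes $m$ forward to $\mu_K$.

Let $\Gamma$ be the group of deck transformations and $\Gamma^*$ its group of unimodular characters. This is a compact metrizable group, whose unit we denote by $\cf$. A function $F$ on $\bb D$ has character $\chi$ if $F\circ\gamma=\chi(\gamma)F$ for all $\gamma\in\Gamma$. Every analytic $F\not\equiv0$ with $\Gamma$-invariant modulus has a character. Let $H^p(\chi)$ be the set of $H^p$ functions with character $\chi$, and put
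\begin{equation}\label{nu}
\nu_p(\chi)=\inf\{\|G\|_p: G\in H^p(\chi),\ G(0)=1\}\in[1,\infty].
\end{equation}
By Montel's theorem, the infimum is attained when it is finite. Since $\|G\|_p=|G(0)|$ only for constant $G$, we have $\nu_p(\chi)=1$ if and only if $\chi=\cf$.

For $a\in\Om$, let $B_a$ be the Blaschke product with simple zeros on $\x^{-1}(a)$. By Myrberg's theorem \cite[Chapter~XI]{Tsu59}, $-\log|B_a|$ is the lift of the Green function of $\Om$ with pole at $a$. We write $B=B_\infty$, denote its character by $\chi_K$, and normalize by
\[
\lim_{z\to0}\x(z)B(z)=\ca(K),\qquad B_a(0)=e^{-g_K(a)}\quad(a\ne\infty).
\]
The set $\x^{-1}(X)$ satisfies the Blaschke condition exactly when $\BC<\infty$. In that case $B_X=\prod_{x\in X}B_x$ has a character $\chi_X$, and $B_X(0)=e^{-\BC}$.

For a weight $h$ with $\log h\in L^1(\mu_K)$, let $R_h$ be the outer function with $|R_h|=h\circ\x^*$ on $\bb T$ and $R_h(0)>0$. Then
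\begin{equation}\label{Rh}
\log|R_h(z)|=\int\log h\,d\omega(\x(z),\cdot),\qquad R_h(0)=S(K,h),
\end{equation}
so $R_h$ has a character $\chi_h$. When $S(K,w)>0$ and $\BC<\infty$, we set
\begin{equation}
\chi_n=\chi_K^n\,\chi_w\,\chi_X^{-1}.
\end{equation}

If $S(K,w)>0$, the infimum defining $W_{p,n}$ is attained. Taking real parts of the coefficients does not increase $N_p$, so there is a real extremal polynomial $T_n$. We associate with it the function
\begin{equation}\label{Fn}
F_n=\frac{B^n\,(T_n\circ\x)\,R_w}{\ca(K)^n\,S(K,w)}.
\end{equation}

\begin{theorem}\label{ALB}
Let $K\subset\bb R$ be a non-polar compact set, $0<p\le\infty$, and $S(K,w)>0$. Then
\begin{equation}\label{ALB1}
\liminf_{n\to\infty}W_{p,n}\ge c_p\,S(K,w)\,e^{\BC}.
\end{equation}
If $\BC<\infty$, $n_j\to\infty$, and $\chi_{n_j}\to\chi$, then
\begin{equation}\label{ALB2}
\liminf_{j\to\infty}W_{p,n_j}\ge c_p\,S(K,w)\,e^{\BC}\,\nu_p(\chi).
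\end{equation}
In particular, \eqref{conj} holds for every bounded weight on $K$.
\end{theorem}
\begin{proof}
Since $B^n(T_n\circ\x)\in H^\infty$ and $R_w\in H^p$, we have
\begin{equation}\label{Fn-prop}
F_n\in H^p(\chi_K^n\chi_w),\qquad F_n(0)=1,\qquad S(K,w)\|F_n\|_p\le W_{p,n}.
\end{equation}
Since $T_n\circ\x^*$ is real, we also have
\begin{equation}\label{Fn-sym}
F_n=\phi_n\ol{F_n}\ \text{ a.e.\ on }\bb T,\qquad \phi_n=\bigl(R_w/\ol{R_w}\bigr)B^{2n},
\end{equation}
and $\{\phi_n\}$ is admissible.

Consider any subsequence along which $W_{p,n}$ has a finite limit $\ell$. By \eqref{Fn-prop}, after passing to a further subsequence, $F_n\to F$ locally uniformly with $F(0)=1$. Theorem~\ref{key} shows that $F\in H^p$ and $c_pS(K,w)\|F\|_p\le\ell$.

For each $x\in X$ there is a constant $C_x$ such that $|T_n(x)|\le C_xN_p(T_n)$. Hence, along our subsequence, $F_n(z)=O(|B(z)|^n)$ for each $z\in\x^{-1}(X)$, and $F$ vanishes on $\x^{-1}(X)$. It follows that $\BC<\infty$ and that $G=e^{-\BC}F/B_X$ belongs to $H^p$, with
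\begin{equation}\label{G}
G(0)=1,\qquad c_p\,S(K,w)\,e^{\BC}\|G\|_p\le\ell.
\end{equation}
Since $\|G\|_p\ge1$, this proves \eqref{ALB1}. If $\chi_n\to\chi$ along the subsequence, then $G\in H^p(\chi)$, which proves \eqref{ALB2}. Finally, \eqref{conj} is trivial when $S(K,w)=0$, and otherwise it is \eqref{ALB1} with $p=\infty$ and $X=\emptyset$.
\end{proof}

The following consequence extends a theorem of Totik for $p=\infty$, $w=1$, $X=\emptyset$ (see \cite[Section~2]{CSZ22}).

\begin{corollary}
If $\lim_nW_{p,n}=c_pS(K,w)e^{\BC}\in(0,\infty)$, then $K$ is the union of an interval and a polar set.
\end{corollary}
\begin{proof}
By \eqref{ALB2}, every limit point $\chi$ of $\{\chi_n\}$ has $\nu_p(\chi)=1$. So $\chi_n\to\cf$, and $\chi_K=\chi_{n+1}\chi_n^{-1}$ must equal $\cf$. For $a\in\bb R\bs K$, the value of $\chi_K$ on a loop around $K\cap(-\infty,a)$ is $\exp[\pm2\pi i\mu_K((-\infty,a))]$. Hence $\mu_K((-\infty,a))\in\{0,1\}$ for all such $a$, and the convex hull $I$ of the support of $\mu_K$ lies in $K$. Then $\mu_K=\mu_I$, so $g_K=g_I>0$ on $K\bs I$. By Frostman's theorem, $K\bs I$ is polar.
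\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Let $x_0=\x(z_0)\in\bb R\bs K$, and let $P_n$ be a real polynomial minimizing $\|wP\|_K$ subject to $\deg P\le n$ and $P(x_0)=1$. For a bounded Szeg\H{o} class weight, Theorem~\ref{key} shows that all limit points of $B^n(P_n\circ\x)R_w/\|wP_n\|_K$ are bounded by $1/2$. Evaluating at $z_0$ gives
\[
\liminf_{n\to\infty}e^{ng_K(x_0)}\|wP_n\|_K\ge2\exp\biggl[\int\log w\,d\omega(x_0,\cdot)\biggr].
\]
This is the bound for residual polynomials in \cite[Theorem~3.1]{CSZ26}, without the hypotheses imposed there on the continuity and the zeros of $w$.

\item If $\phi_n$ in \eqref{Fn-sym} is an inner function vanishing at $0$, the proof of Theorem~\ref{key} with $\psi_n=\phi_n$ and $z=0$ needs no limit, and gives $W_{p,n}\ge c_pS(K,w)$. In particular, for $w=1$ we have $W_{p,n}\ge c_p$ for all $n\ge1$ and $0<p\le\infty$; compare \cite{Sch08,AZ20a,AZ20b}.
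\end{enumerate}
\end{remark}

\section{Upper Bounds for $L^\infty$ norm}

In this section, we prove a non-asymptotic counterpart of \eqref{ALB2} for reciprocal polynomial weights. We write $\cvh(E)$ for the convex hull of $E$. The description of the set $L$ in the next proof is known, see \cite{CSZ17,ELY24,CSZ26}. We combine it with a count of zeros.

\begin{lemma}\label{count}
Let $E\subset\bb R$ be an infinite compact set, $Q$ a real polynomial positive on $\cvh(E)$, and $n>\deg Q$. Suppose that $f$ is analytic on $\bb C\bs E$, $f(z)=z^n+O(z^{n-1})$ at infinity, and
\[
\limsup_{z\to x}|f(z)/Q(z)|\le M\quad\text{for all }x\in E.
\]
Then $t_n(E,1/Q)\le2M$.
\end{lemma}
\begin{proof}
Replacing $f(z)$ by $\frac12(f(z)+\ol{f(\bar z)})$, we may assume that $f$ is real on $\bb R\bs E$. Let $t=t_n(E,1/Q)$, let $T$ be the extremal polynomial, and put $r=T/(tQ)$. By the alternation theorem, there are points $x_0<\dots<x_n$ in $E$ with $r(x_k)=(-1)^{n-k}$.

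For $-1<y<1$, the polynomial $T-ytQ$ has degree $n$ and changes sign on each $(x_{k-1},x_k)$. It therefore has one zero in each of these intervals and no other zeros. Consequently,
\[
E\subset L:=r^{-1}([-1,1])=\bigcup_{k=1}^n[\al_k,\be_k],\qquad[\al_k,\be_k]\subset[x_{k-1},x_k],
\]
and $r$ maps each $[\al_k,\be_k]$ bijectively onto $[-1,1]$. Since every $x_k$ lies in $L$, we have $x_0=\al_1$, $x_n=\be_n$, and $x_k\in\{\be_k,\al_{k+1}\}$ for $0<k<n$. Thus each point of the finite set
\[
Z=\{e\in L\bs E: r(e)=\pm1\}
\]
is an endpoint of a bounded gap of $L$ whose other endpoint belongs to $E$.

Define $\Psi:\ol{\bb C}\bs L\to\bb D$ by $\Psi+1/\Psi=2r$, and let
\[
h=\frac{\Psi f}{Q}=\frac{t(1+\Psi^2)f}{2T}.
\]
The zeros of $T$ lie in $L$, so $h$ is analytic on $\ol{\bb C}\bs L$. It is real on $\bb R\bs L$, and $h(\infty)=t/2$. Its boundary behavior is as follows.
\begin{enumerate}[\quad(i)]
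\item At each point of $E$, $\limsup|h|\le M$.
\item At each $e\in Z$, $h$ has a real limit $h(e)$.
\item At any other $x\in L$, the limits $h(x\pm i0)=\Psi(x\pm i0)f(x)/Q(x)$ are non-real or zero, because $|r(x)|<1$ makes $\Psi(x\pm i0)$ non-real.
\end{enumerate}

Suppose that $t/2>M$. Choose $\la\in(M,t/2)$ outside $h(Z)$, and let $e_1,\dots,e_s$, $s\ge0$, be the points of $Z$ where $h>\la$. By (i) and the intermediate value theorem, $h-\la$ has a zero in the gap adjacent to each $e_i$, and another in $(\be_n,\infty)$. These gaps are distinct, so $h-\la$ has at least $s+1$ zeros.

Take open disks $D_i$ centered at $e_i$ with disjoint closures, so small that $\Re h>\la$ on $\ol{D_i}\bs L$ and $\ol{D_i}$ contains no $\al_k$ or $\be_k$ other than $e_i$. By (i)--(iii), $h$ omits $[\la,\infty)$ near every point of the compact set $L\bs\bigcup_iD_i$. Hence, for small $\delta>0$, the contour $C=\{z:\dist(z,L)=\delta\}$ has the following properties. It consists of disjoint Jordan curves, with the above $s+1$ zeros outside them. It meets each $\ol{D_i}$ in a single arc. Finally, $h$ omits $[\la,\infty)$ on $C\bs\bigcup_iD_i$.

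On $C\bs\bigcup_iD_i$, use the continuous branch of $\arg(h-\la)$ with values in $(0,2\pi)$. On the arcs $C\cap\ol{D_i}$, use the branch with values in $(-\pi/2,\pi/2)$. At an endpoint of an arc, the first branch exceeds the second by a number $d\in\{0,2\pi\}$. The total increment of $\arg(h-\la)$ along $C$ is the sum, over the $s$ arcs, of the value of $d$ at the initial point minus its value at the terminal point. Its modulus is thus at most $2\pi s$. By the argument principle, $h-\la$ has at most $s$ zeros outside $C$, a contradiction.
\end{proof}

\begin{theorem}\label{UB}
Let $K\subset\bb R$ be a regular compact set, $E=K\cup X$, and $\BC<\infty$. Let $w=1/Q$, where $Q$ is a real polynomial positive on $\cvh(E)$. Then for all $n>\deg Q$,
\begin{equation}\label{UB-eq}
W_{\infty,n}\le2S(K,w)\,e^{\BC}\,\nu_\infty(\chi_n).
\end{equation}
\end{theorem}
\begin{proof}
Let $G\in H^\infty(\chi_n)$ with $G(0)=1$, and put $A=\ca(K)^nS(K,w)e^{\BC}$. The function $AGB_X/(B^nR_w)$ is $\Gamma$-invariant, so it equals $f\circ\x$ for some $f$ analytic on $\bb C\bs K$. Our normalizations give $f(z)=z^n+O(z^{n-1})$, and $f$ vanishes on $X$. By \eqref{Rh},
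\[
|f(z)|\le A\|G\|_\infty\exp\biggl[ng_K(z)+\int\log Q\,d\omega(z,\cdot)\biggr].
\]
Since $K$ is regular, the right-hand side tends to $A\|G\|_\infty Q(x)$ as $z\to x\in K$. Lemma~\ref{count} gives $t_n(E,w)\le2A\|G\|_\infty$, and we take the infimum over $G$.
\end{proof}

\begin{remark}
Together with \eqref{Fn-prop}, the theorem determines the unweighted Widom factors of every regular set up to a factor of $2$:
\begin{equation}
\nu_\infty(\chi_K^n)\le W_{\infty,n}(K,1)\le2\nu_\infty(\chi_K^n),\qquad n\ge1.
\end{equation}
Widom \cite{Wid71} proved that $\nu_\infty\le e^{\PW}$. So, for the weights it covers, \eqref{UB-eq} refines the upper bounds of \cite{CSZ17,CSZ26,DZ26}, which have $e^{\PW}$ in place of $\nu_\infty(\chi_n)$.
\end{remark}

\section{Asymptotics for $L^p$ norm}

In this section, we determine when \eqref{ALB2} is attained. For a Parreau--Widom set $K$, let $\Delta=\prod_cB_c$, where $c$ runs over the critical points of $g_K$, and let $\chi_\Delta$ be the character of $\Delta$. One says that $K$ satisfies \emph{DCT} if
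\begin{equation}\label{DCT}
\int F\ol\Delta\,dm=\frac{F(0)}{\Delta(0)}\quad\text{for all }F\in H^1(\chi_\Delta).
\end{equation}
Finite gap sets and homogeneous sets are Parreau--Widom sets with DCT \cite{SY97}. On a Parreau--Widom set, $\nu_\infty$ is finite \cite{Wid71}. By a theorem of Hayashi and Hasumi, it is continuous on $\Gamma^*$ if and only if DCT holds (see \cite{Has83} and \cite[Theorem~1.2]{CSYZ19}). In that case every $\nu_p$ is finite and continuous, because $\nu_p(\chi\chi')\le\nu_p(\chi)\nu_\infty(\chi')$.

Two lemmas are needed for finite $p$. The first uses Bagemihl's theorem \cite{Bag55}: for an arbitrary function on the upper half-plane, at most countably many real points are endpoints of two paths along which the function has different limits.

\begin{lemma}\label{symm}
Let $0<p<\infty$ and $\nu_p(\chi)<\infty$. Then \eqref{nu} has a minimizer of the form $IR_h$, where $I$ is inner and $h$ is a weight on $K$ with $\log h\in L^1(\mu_K)$.
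\end{lemma}
\begin{proof}
Factor a minimizer as $IO$, with $I$ inner, $O$ outer, and $O(0)>0$. As the Poisson integral of a $\Gamma$-invariant function, $\log|O|$ equals $u\circ\x$ with $u$ harmonic on $\Om$. Put
\[
v(z)=\tfrac12\bigl(u(z)+u(\bar z)\bigr),\qquad O_1(z)=\bigl(O(z)\ol{O(\bar z)}\bigr)^{1/2}.
\]
Then $O_1$ is outer, $\log|O_1|=v\circ\x$, $O_1(0)=O(0)$, and $\|O_1\|_p\le\|O\|_p$ by the Cauchy--Schwarz inequality. Every closed curve in $\Om$ is homologous to an integer combination of circles centered on $\bb R$, and $u$ and $v$ have the same flux through each such circle. So their harmonic conjugates have the same periods, and $O$ and $O_1$ have the same character. Thus $IO_1$ is a minimizer. It remains to show that $|O_1|$ is a Borel function of $\x^*$ a.e.\ on $\bb T$.

Let $Y\subset\bb T$ be a set of full measure on which $\x$ has a radial limit in $K$ and $O_1$ has a finite non-zero radial limit. For $\zeta\in Y$, take the path $\x(r\zeta)$ with $r$ near $1$. Reflect the parts lying below the real axis, and then shift the path upward by a positive amount which tends to zero sufficiently fast as $r\to1$. Since $v$ is symmetric and continuous on $\Om$, we obtain a path in the open upper half-plane, ending at $\x^*(\zeta)$, along which $v\to\log|O_1(\zeta)|$.

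The countable exceptional set in Bagemihl's theorem has $\mu_K$-measure zero. So, after removing a null set from $Y$, we have $|O_1|=h\circ\x^*$ on $Y$ for some function $h$ on $\x^*(Y)$. By Lusin's theorem, we may take $Y$ to be a countable union of compact sets on each of which $\x^*$ and $|O_1|$ are continuous. Then $h$ is continuous on each of their compact images. Extending $h$ by $1$ gives a Borel weight with $O_1=R_h$.
\end{proof}

\begin{lemma}\label{approx}
Let $0<p<\infty$, let $\mu$ be as in \eqref{mu} with $S(K,w)>0$, and let $h\in L^p(\mu_K)$ be a weight with $\log h\in L^1(\mu_K)$. Then there are real polynomials $Q_k$, positive on $\cvh(E)$, such that
\begin{equation}\label{logQ}
\log Q_k\to\log(h/w)\quad\text{in }L^1(\mu_K)
\end{equation}
and
\begin{equation}\label{Qp}
(wQ_k)^p\to h^p\quad\text{in }L^1(\mu_K),\qquad\int Q_k^p\,d\mu_s\to0.
\end{equation}
\end{lemma}
\begin{proof}
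Choose a Borel set of full $\mu_K$-measure and zero $\mu_s$-measure on which $h,w>0$. Put $q=h/w$ on this set and $q=0$ elsewhere, and let $q_k=\min\{k,\max\{q,1/k\}\}$. By dominated convergence, $q_k^p\to q^p$ in $L^1(\mu)$ and $\log q_k\to\log q$ in $L^1(\mu_K)$. By the theorems of Lusin and Weierstrass, $q_k$ is the limit in $(\mu+\mu_K)$-measure of polynomials with values in $[1/(2k),2k]$ on $\cvh(E)$. Let $Q_k$ be one of them for which both $\|Q_k^p-q_k^p\|_{L^1(\mu)}$ and $\|\log Q_k-\log q_k\|_{L^1(\mu_K)}$ are less than $1/k$.
\end{proof}

On a Parreau--Widom set, \eqref{nu} has a unique minimizer $G_{p,\chi}$ when $1<p\le\infty$. For $p<\infty$ this follows from strict convexity, and for $p=\infty$ see \cite{CSYZ19}.

\begin{theorem}\label{SW}
Let $K\subset\bb R$ be a Parreau--Widom set with DCT, $\BC<\infty$, and $0<p\le\infty$. If $p=\infty$, let $w$ be upper semi-continuous on $E$. If $S(K,w)=0$, then $W_{p,n}\to0$. If $S(K,w)>0$, then
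\begin{equation}\label{SW1}
\lim_{n\to\infty}\frac{W_{p,n}}{\nu_p(\chi_n)}=c_p\,S(K,w)\,e^{\BC},
\end{equation}
and for $1<p\le\infty$ we have, locally uniformly in $\bb D$,
\begin{equation}\label{SW2}
\frac{B^n\,(T_n\circ\x)}{\ca(K)^n}-S(K,w)\,e^{\BC}\,\frac{B_X\,G_{p,\chi_n}}{R_w}\to0.
\end{equation}
\end{theorem}

As in \cite{AZ26}, where the assertion for $S(K,w)=0$ already appears, our trial polynomials are Chebyshev polynomials for auxiliary weights. Theorem~\ref{UB} and Lemma~\ref{equi} let us estimate their norms without loss.

\begin{proof}
Assume first that $S(K,w)>0$. Since $\Gamma^*$ is compact, $\nu_p$ is continuous, and \eqref{ALB2} holds, \eqref{SW1} reduces to the following claim: every sequence $n_k\to\infty$ with $\chi_{n_k}\to\chi$ has a subsequence along which
\begin{equation}\label{goal}
\limsup_{k\to\infty}W_{p,n_k}\le c_p\,S(K,w)\,e^{\BC}\,\nu_p(\chi).
\end{equation}

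In each of the two cases below, we choose a weight $h$ and polynomials $Q_k$, positive on $\cvh(E)$, which satisfy \eqref{logQ}. Given these, put $w_k=1/Q_k$. Then $R_{w_k}\to R_w/R_h$ locally uniformly, so $\chi_{w_k}\to\chi_w\chi_h^{-1}$. Thin out $\{n_k\}$ so that $n_k>\deg Q_k$. By Theorem~\ref{UB}, there are real monic polynomials $P_k$ of degree $n_k$ with
\begin{equation}\label{Pk}
\|w_kP_k\|_E\le2M_k\ca(K)^{n_k},
\end{equation}
where $M_k=S(K,w_k)e^{\BC}\nu_\infty(\chi_K^{n_k}\chi_{w_k}\chi_X^{-1})$. By continuity of $\nu_\infty$,
\begin{equation}\label{Mk}
M_k\to M:=S(K,w)\,e^{\BC}\,\frac{\nu_\infty(\chi\chi_h^{-1})}{S(K,h)}.
\end{equation}

\textbf{Case I}: $p=\infty$. Take $h=1$. Since $w$ is upper semi-continuous, there are positive continuous functions $v_k$ on $\cvh(E)$ which decrease to $w$ on $E$. Choose $Q_k$ with $e^{-1/k}\le Q_kv_k\le1$ on $\cvh(E)$. Then \eqref{logQ} holds by dominated convergence, and $w\le w_k$ on $E$. So \eqref{goal} follows from \eqref{Pk} and \eqref{Mk}.

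\textbf{Case II}: $p<\infty$. Take $I$ and $h$ from Lemma~\ref{symm} and $Q_k$ from Lemma~\ref{approx}. Then $\|R_h\|_p=\nu_p(\chi)$ and $I(0)S(K,h)=1$, and $I$ has character $\chi\chi_h^{-1}$. Hence
\begin{equation}\label{I}
\nu_\infty(\chi\chi_h^{-1})\le S(K,h),\qquad M\le S(K,w)e^{\BC}.
\end{equation}
Consider
\[
H_k=\frac{B^{n_k}(P_k\circ\x)R_{w_k}}{M_k\ca(K)^{n_k}},\qquad
\phi_k=\bigl(R_{w_k}/\ol{R_{w_k}}\bigr)B^{2n_k}.
\]
We have $\|H_k\|_\infty\le2$ by \eqref{Pk}, and $H_k=\phi_k\ol{H_k}$ on $\bb T$. By \eqref{logQ} and Kolmogorov's weak type inequality for conjugate functions, $R_{w_k}/\ol{R_{w_k}}$ converges in measure. So $\{\phi_k\}$ is admissible. Pass to a subsequence along which $H_k\to J$ locally uniformly. Theorem~\ref{key} gives $\|J\|_\infty\le1$.

We claim that $J$ is inner. For $x\in X$, we have $Q_k(x)\to0$ by \eqref{Qp}, so \eqref{Pk} shows that $J$ vanishes on $\x^{-1}(X)$. The character of $J$ is $\chi\chi_X\chi_h^{-1}$, and therefore $JR_h/B_X\in H^p(\chi)$. By \eqref{Mk} and \eqref{I}, the value of this function at $0$ is
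\[
S(K,h)\,e^{\BC}\lim_{k\to\infty}\frac{S(K,w_k)}{M_k}=\frac{S(K,h)}{\nu_\infty(\chi\chi_h^{-1})}\ge1.
\]
Consequently $\nu_p(\chi)\le\|JR_h\|_p\le\|R_h\|_p=\nu_p(\chi)$, which forces $|J|=1$ a.e.\ on $\bb T$.

Now \eqref{Pk} gives
\[
\frac{N_p(P_k)^p}{M_k^p\,\ca(K)^{pn_k}}\le\int|H_k|^p\,\bigl((wQ_k)^p\circ\x^*\bigr)\,dm+2^p\int Q_k^p\,d\mu_s.
\]
By \eqref{Qp} and Lemma~\ref{equi}, the right-hand side tends to $c_p^p\int h^p\,d\mu_K=c_p^p\,\nu_p(\chi)^p$. In view of \eqref{I}, this proves \eqref{goal}, and with it \eqref{SW1}.

For \eqref{SW2}, take any subsequence along which $\chi_n\to\chi$ and both $F_n$ and $G_{p,\chi_n}$ converge locally uniformly. By \eqref{G} and \eqref{SW1}, the limit of $F_n$ is $e^{\BC}B_XG$, where $G$ is a minimizer for $\nu_p(\chi)$. By continuity of $\nu_p$, the limit of $G_{p,\chi_n}$ is also a minimizer, so it equals $G$. Every subsequence has a further subsequence of this kind. Hence $F_n-e^{\BC}B_XG_{p,\chi_n}\to0$, which is \eqref{SW2}.

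Finally, let $S(K,w)=0$. Replacing $w$ by $w+\eps$ does not decrease $W_{p,n}$. So \eqref{SW1} gives $\limsup_nW_{p,n}\le c_pS(K,w+\eps)e^{\BC}\max_{\Gamma^*}\nu_p$, which tends to $0$ with $\eps$.
\end{proof}

For an interval the group $\Gamma$ is trivial, and we obtain the following.

\begin{corollary}\label{interval}
Let $K$ be an interval. For every bounded weight $w$ on $K$,
\begin{equation}
\lim_{n\to\infty}W_{\infty,n}(K,w)=2S(K,\hat w).
\end{equation}
For $0<p<\infty$ and every measure \eqref{mu} with $\BC<\infty$, we have $\lim_nW_{p,n}=c_pS(K,w)e^{\BC}$.
\end{corollary}

We finish with the converse of Theorem~\ref{SW}. Say that \eqref{ALB2} is \emph{attained} if $W_{p,n_j}$ converges to its right-hand side whenever $n_j\to\infty$ and $\chi_{n_j}\to\chi$. We use two further known results.
\begin{enumerate}[\quad(A)]
\item A regular compact set $K\subset\bb R$ with $\sup_nW_{\infty,n}(K,1)<\infty$ is Parreau--Widom \cite{AZ26}.
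\item On a Parreau--Widom set, $d\mu_K=\rho(t)\,dt$. The function $D(z)=\int(z-t)^{-1}d\mu_K(t)$ satisfies $|D(t+i0)|=\pi\rho(t)>0$ for Lebesgue a.e.\ $t\in K$, and $D\circ\x$ is of bounded characteristic with no singular inner factor (see \cite{SY97}, in particular Theorem~D, and \cite{Chr12}).
\end{enumerate}
The idea of testing DCT by an $L^1$ extremal problem comes from \cite{Yud11}.

\begin{theorem}\label{converse}
For a regular compact set $K\subset\bb R$ and $X=\emptyset$, the following are equivalent.
\begin{enumerate}[\quad$(a)$]
\item $K$ is a Parreau--Widom set with DCT.
\item The bound \eqref{ALB2} is attained for all $0<p\le\infty$ and all weights or measures with $S(K,w)>0$, where $w$ is upper semi-continuous if $p=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{SW} shows that (a) implies (b). Assume (b). We use two standard properties of rotations of a compact group. Every power $\chi_K^k$, $k\in\bb Z$, is a limit of $\chi_K^{n_j}$ with $n_j\to+\infty$. For every neighborhood $V$ of $\cf$, the set $\{n\in\bb N:\chi_K^n\in V\}$ has bounded gaps.

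First apply (b) with $p=\infty$ and $w=1$. For each $\eps>0$, it gives an open neighborhood $V$ of $\cf$ such that $W_{\infty,n}(K,1)\le2+2\eps$ for all large $n$ with $\chi_K^n\in V$. Since $W_{\infty,n+1}(K,1)\le W_{\infty,n}(K,1)W_{\infty,1}(K,1)$, the whole sequence is bounded. By (A), $K$ is Parreau--Widom. Moreover, \eqref{ALB2} gives $\nu_\infty(\chi_K^k)\le1+\eps$ for every $k\in\bb Z$ with $\chi_K^k\in V$. Fix $n_j\to\infty$ with $\chi_K^{n_j+1}\to\cf$. Then
\begin{equation}\label{to1}
\nu_\infty(\chi_K^{-n_j-1})\to1.
\end{equation}

Next we show, by the classical duality with Markov's moment problem, that every monic polynomial $P$ of degree $n$ satisfies
\begin{equation}\label{L1}
\int_K|P(t)|\,dt\ge4a,\qquad a:=\frac{\ca(K)^{n+1}}{\nu_\infty(\chi_K^{-n-1})}.
\end{equation}
Let $G$ be the minimizer for $\nu_\infty(\chi_K^{-n-1})$. Then $B^{n+1}G/\|G\|_\infty=b\circ\x$, where $b:\Om\to\bb D$ is analytic and $b(z)=az^{-n-1}+O(z^{-n-2})$. After symmetrizing, we may assume that $b$ is real on $\bb R\bs K$. The function $\Phi=\frac12\log\frac{1+b}{1-b}$ is then real on $\bb R\bs K$, vanishes at infinity, and satisfies $|\Im\Phi|<\pi/4$. The Poisson representation of $\Im\Phi$ in the upper half-plane gives
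\[
\Phi(z)=\int_K\frac{\xi(t)\,dt}{z-t},\qquad|\xi|\le\frac14.
\]
Since $\Phi(z)=az^{-n-1}+O(z^{-n-2})$, we have $\int_KP\xi\,dt=a$, and \eqref{L1} follows.

Now take $p=1$ and let $\mu$ be Lebesgue measure on $K$, so that $w=1/\rho$. The zeros of $D$ are simple, and they are $\infty$ and the critical points of $g_K$. By (B) and the path argument of Lemma~\ref{symm}, applied to the symmetric function $|D|$, we have $|D\circ\x|=\pi\rho\circ\x^*$ a.e.\ on $\bb T$. Hence $\log w\in L^1(\mu_K)$ and, by (B) again, $D\circ\x=\pi B\Delta/R_w$. Since $D(z)\sim1/z$ at infinity,
\[
S(K,w)=\pi\,\ca(K)\,\Delta(0),\qquad\chi_w=\chi_K\chi_\Delta.
\]
In particular, $\chi_{n_j}\to\chi_\Delta$. From \eqref{to1}, \eqref{L1}, (b), and $c_1=4/\pi$ we obtain
\[
4\,\ca(K)\le\lim_{j\to\infty}W_{1,n_j}=4\,\ca(K)\,\Delta(0)\,\nu_1(\chi_\Delta).
\]
That is, $|F(0)|\le\Delta(0)\|F\|_1$ for all $F\in H^1(\chi_\Delta)$. Applying this to $\Delta+s\tau F$, with $s>0$ and $\tau\in\bb T$, gives
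\[
\biggl|1+s\tau\frac{F(0)}{\Delta(0)}\biggr|\le\int|1+s\tau F\ol\Delta|\,dm.
\]
Both sides equal $1$ at $s=0$. Comparing right derivatives there, we get $\Re[\tau F(0)/\Delta(0)]\le\Re[\tau\int F\ol\Delta\,dm]$ for all $\tau\in\bb T$. This is \eqref{DCT}.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item In the setting of Theorem~\ref{SW} with $S(K,w)>0$, equality holds in \eqref{ALB1} if and only if $\chi_w\chi_X^{-1}$ lies in the closed group generated by $\chi_K$. This is the case for $w=1$, $X=\emptyset$. So $c_p$ cannot be increased on any Parreau--Widom set with DCT.
\item The proof of Theorem~\ref{converse} uses only two cases of (b): $p=\infty$ with $w=1$, and $p=1$ with Lebesgue measure. We do not know whether (b) for $p=\infty$ alone implies DCT.
\end{enumerate}
\end{remark}

\end{document}
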